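# Globally generated vector bundles with $c_1\le 3$ on the quintic threefold and other hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the globally generated vector bundles of every rank with $c_1\le3$ on every smooth hypersurface of degree at least 5 and dimension at least 3. The classification was known for $c_1\le2$ on the quintic threefold. Our main tool is a structure theorem valid whenever the degree is at least $\max(4,2c_1-1)$. We also complete and correct the classification in rank two with $c_1\le2$ on Calabi–Yau complete intersections in $\mathbb P^5$.

## 1. Introduction

We work over $\mathbb C$, and *spanned* means globally generated. On a complete intersection we identify $c_1$ with an integer. On a threefold we identify $c_2$ and $c_3$ with their degrees.

For a spanned bundle $E$, let $P(E)$ be the dual of the kernel of $H^0(E)\otimes\mathcal O\to E$. Call $E$ *maximal* if it is spanned and $H^0(E^*)=H^1(E^*)=0$. The spanned bundles are exactly the bundles $\mathcal O^b\oplus(\widetilde E/\mathcal O^a)$ with $\widetilde E$ maximal (Lemma 1). It therefore suffices to classify maximal bundles.

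### Known results

Ballico, Huh and Malaspina [BHM, Theorem 1.1] classified the spanned bundles with $c_1\le2$ on a smooth quintic threefold. They also treated rank two with $c_1\le2$ on the complete intersections $X_{2,4},X_{3,3}\subset\mathbb P^5$, leaving the case $c_2=16$ open [BHM, Theorem 1.2]. To my knowledge these are the best previous results on these varieties.

On projective space we use the following theorem of Sierra–Ugaglia [SU] and Anghel–Manolache [AM], as stated in [ACM, Theorem 0.1].

**Theorem 0.** *An indecomposable maximal bundle on $\mathbb P^n$, $n\ge2$, with $1\le c_1\le3$ is one of $\mathcal O(a)$, $P(\mathcal O(a))$, $\Omega_{\mathbb P^3}(2)$, $\Omega_{\mathbb P^4}(2)$, $\Omega^2_{\mathbb P^4}(3)$.*

### New results

A *projection* $\pi:X\to\mathbb P^k$ is a morphism given by $k+1$ independent linear forms with no common zero on $X$. The inclusion in the ambient space is allowed.

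Let $X=\{F=0\}$ be a smooth divisor in a smooth projective variety $Y$. Unless specified, $Y$ is projective space. Let $\mathcal G$ be a rank four bundle on $Y$, and let $\sigma:\mathcal G^*(-m)\to\mathcal G$ be skew-symmetric with Pfaffian $F$. Then $\operatorname{coker}\sigma$ is a rank two bundle on $X$, which we call *Pfaffian of type $\mathcal G$*. The construction is classical; see [Be].

**Theorem A.** *Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface of dimension $n\ge3$ and degree $d\ge4$. The maximal bundles on $X$ with $c_1\le\min(3,d-2)$ are exactly the direct sums, with total $c_1$ in this range, of the following bundles.*

1. *$\mathcal O_X(a)$ and $P(\mathcal O_X(a))$, with $c_1=a\ge1$.*
2. *$\pi^*\Omega_{\mathbb P^3}(2)$ for a projection $\pi:X\to\mathbb P^3$, with $c_1=2$.*
3. *$\pi^*\Omega_{\mathbb P^4}(2)$ and $\pi^*\Omega^2_{\mathbb P^4}(3)$ for a projection $\pi:X\to\mathbb P^4$, with $c_1=3$.*
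4. *If $d=4$ or $6$: Pfaffian bundles of type $\mathcal O^4$, with $c_1=d/2$.*
5. *If $d=5$: Pfaffian bundles $A$ of type $\mathcal O(1)\oplus\mathcal O^3$, and the bundles $P(A)$, with $c_1=3$.*
6. *If $d=5$ and $n=3$: Pfaffian bundles $B$ of type $T_{\mathbb P^4}(-1)$, and the bundles $P(B)$, with $c_1=3$.*

The case $n=3$, $d=5$, $c_1\le2$ is [BHM, Theorem 1.1], which we do not use.

The bundles $A$ come from expressions $F=q_1f_1+q_2f_2+q_3f_3$ with quadrics $q_i$ and cubics $f_i$. The bundles $B$ come from bivector fields $\sigma$ on $\mathbb P^4$ with $\sigma\wedge\sigma=F$. Both are known from the study of ACM bundles [CM, MR]. What is new is that the list is complete.

**Corollary.** *On a smooth quintic threefold put $P_a=P(\mathcal O(a))$ and $M=\pi^*\Omega_{\mathbb P^3}(2)$. The maximal bundles with $c_1=3$ are the following.*

| $E$ | rank, $c_2$, $c_3$ | $P(E)$ | rank, $c_2$, $c_3$ |
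|---|---|---|---|
| $\mathcal O(3)$ | 1, 0, 0 | $P_3$ | 34, 45, 135 |
| $\mathcal O(2)\oplus\mathcal O(1)$ | 2, 10, 0 | $P_2\oplus P_1$ | 18, 35, 75 |
| $\mathcal O(1)^3$ | 3, 15, 5 | $P_1^3$ | 12, 30, 50 |
| $\mathcal O(2)\oplus P_1$ | 5, 15, 15 | $P_2\oplus\mathcal O(1)$ | 15, 30, 60 |
| $\mathcal O(1)^2\oplus P_1$ | 6, 20, 20 | $P_1^2\oplus\mathcal O(1)$ | 9, 25, 35 |
| $M\oplus\mathcal O(1)$ | 4, 20, 10 | $M\oplus P_1$ | 7, 25, 25 |
| $\Omega_{\mathbb P^4}(2)\otimes\mathcal O_X$ | 4, 20, 10 | $\Omega^2_{\mathbb P^4}(3)\otimes\mathcal O_X$ | 6, 25, 25 |
| $A$ | 2, 18, 0 | $P(A)$ | 6, 27, 27 |
| $B$ | 2, 20, 0 | $P(B)$ | 3, 25, 15 |

*The nonsplit spanned rank two bundles with $c_1=3$ are exactly the bundles $A$ and $B$. On a general quintic, the values of $c_2$ for spanned bundles with $c_1=3$ are exactly $0,10,15,18,20,25,27,30,35,45$.*

Theorem A rests on a statement for arbitrary $c_1$. Call $E$ *extendable* if $H^0(E)\otimes\mathcal O_X\to E$ extends to a surjection of vector bundles on $\mathbb P^{n+1}\setminus Z$, for some finite set $Z$ disjoint from $X$.

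**Theorem B.** *Let $X$ be as in Theorem A, and let $E$ be maximal with $c_1=c\ge1$. If $d>2c$, then $E$ is extendable. If $E$ is not extendable and $d\ge2c-1$, then one of the following holds.*

1. *$d=2c$, and $E$ is Pfaffian of type $\mathcal O^4$.*
2. *$d=2c-1$, and $E$ or $P(E)$ is Pfaffian of type $\mathcal O(1)\oplus\mathcal O^3$ or, when $n=3$, of type $T_{\mathbb P^4}(-1)$.*
3. *$d=2c-1$, $c$ is even, $E$ has rank two, and $h^0(E)=4$.*

The same method settles the case left open in [BHM].

**Theorem C.** *Let $X\subset\mathbb P^5$ be a smooth $X_{2,4}$ or $X_{3,3}$. Let $E$ be a nonsplit spanned rank two bundle with $c_1\le2$, and let $C$ be the zero scheme of a general section. Then one of the following holds.*

| | $X$ | $(c_1,c_2)$ | description |
|---|---|---|---|
| (a) | either | $(2,\,2\deg X)$ | $E\cong\pi^*\mathcal N(1)$, with $\mathcal N$ a null correlation bundle on $\mathbb P^3$ |
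| (b) | either | $(2,16)$ | $C$ is a complete intersection of four quadrics |
| (c) | $X_{2,4}$ | $(1,4)$ | $C$ is a plane quartic |
| (d) | $X_{3,3}$ | $(2,12)$ | $E$ is Pfaffian of type $\mathcal O_Y(1)\oplus\mathcal O_Y^3$, for a smooth cubic $Y\supset X$ |
| (e) | $X_{3,3}$ | $(2,15)$ | $E$ is the cokernel of a skew map $\mathcal O_X(-1)^6\to\mathcal O_X^6$ |
| (f) | $X_{3,3}$ | $(2,18)$ | $h^0(E)=4$ |

Conversely, Serre's construction attaches a unique spanned rank two bundle to each smooth complete intersection of four quadrics in $X$. So the bundles with $c_2=16$ are exactly those in (b), together with those in (a) on $X_{2,4}$.

Theorem C also shows that the value $c_2=11$ listed for $X_{2,4}$ in [BHM, Theorem 1.2] does not occur. The construction there needs a plane cubic cut out on $X$ by linear forms. But the plane of such a cubic lies in the quadric, so it meets $X$ in a quartic.

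## 2. Preliminaries

In this section $X$ is a smooth complete intersection of dimension at least three, possibly a projective space. It is projectively normal, and $H^1_*(\mathcal O_X)=H^2_*(\mathcal O_X)=0$. The first lemma is standard; see [ACM, §1].

**Lemma 1.** *The spanned bundles on $X$ are the bundles $\mathcal O^b\oplus(\widetilde E/\mathcal O^a)$, with $\widetilde E$ maximal and $\mathcal O^a$ a subbundle. If $E$ is maximal, then so is $P(E)$, and $H^0(P(E))=H^0(E)^*$ and $P(P(E))\cong E$.*

*Proof.* If $E$ is spanned, a nonzero map $E\to\mathcal O$ is nonzero on some section, so it splits. We may thus assume $H^0(E^*)=0$. The universal extension
$$0\to H^1(E^*)^*\otimes\mathcal O\to\widetilde E\to E\to0$$
is spanned because $H^1(\mathcal O)=0$, and the dual sequence shows that it is maximal. The assertions about $P(E)$ follow from the cohomology of its defining sequence and of the dual sequence. ∎

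We have
$$c_2(P(E))=c_1^2-c_2,\qquad c_3(P(E))=c_1^3-2c_1c_2+c_3.\tag{1}$$

**Plücker vectors.** Let $E$ be spanned of rank $r$, with $c_1=c$ and $H^0(E^*)=0$. Put $W=H^0(E)^*$. The subbundle $\mathcal U=E^*\subset W\otimes\mathcal O_X$ satisfies
$$\sum_x\mathcal U_x=W,\qquad\bigcap_x\mathcal U_x=0.\tag{2}$$
Its determinant gives a nowhere vanishing section of $\Lambda^rW\otimes\mathcal O_X(c)$. Lift it to
$$\omega\in\Lambda^rW\otimes S_c,$$
where $S$ is the polynomial ring of the ambient space. We call $\omega$ the *Plücker vector* of $E$. The zero scheme of a section $v\in W^*$ is defined on $X$ by the coefficients of the contraction $\iota_v\omega$.

We count $0$ as decomposable, and write $e_{ij\dots}$ for $e_i\wedge e_j\wedge\cdots$. Equations of divisors are taken up to nonzero scalars.

**Pfaffian bundles.** Let $X\in|\mathcal O_Y(d)|$ and $\sigma$ be as in the introduction. The Pfaffian adjoint shows that $F$ kills $E_\sigma=\operatorname{coker}\sigma$. A zero of $\sigma$ would be a singular point of $X$. So $\sigma$ has rank two along $X$, and $E_\sigma$ is a vector bundle there.

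The image $I$ of $\sigma|_X$ has determinant $\mathcal O_X(-m)$. If $\det\mathcal G=\mathcal O(g_1)$, it follows that $c=c_1(E_\sigma)=g_1+m$ and $d=c+m$. Suppose $\dim X=3$ and $c_i(\mathcal G)=g_ih^i$, with $h$ the hyperplane class. Eliminating $c_2(I)$ from $c(I)c(E_\sigma)=c(\mathcal G|_X)$ gives
$$c_2(E_\sigma)=(mc^2+cg_2-g_3)\,\frac{\deg X}{d}.\tag{3}$$

**Lemma 2.** *Let $E$ have rank two and Plücker vector $\omega$. Suppose that $\omega=(\Lambda^2\psi)(\beta)$ on $Y$, where $\psi:\mathcal G^*\to W\otimes\mathcal O_Y$ and $\beta\in H^0((\Lambda^2\mathcal G^*)(c))$ has Pfaffian $F$. Then $E$ is Pfaffian of type $\mathcal G$.*

*Proof.* Let $\sigma$ correspond to $\beta$ under $\Lambda^2\mathcal G^*\cong\Lambda^2\mathcal G\otimes\det\mathcal G^*$. Then $E_\sigma^*\subset\mathcal G^*|_X$ is the annihilator of the image of $\sigma$, so its determinant is spanned by $\beta$. Since $\omega$ has no zero on $X$, the map $\psi$ carries $E_\sigma^*$ isomorphically onto $E^*$. ∎

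The next lemma is known (cf. [EM]).

**Lemma 3.** *If $r\ge3$ and $\eta\in\Lambda^rW$ is not decomposable, then $\iota_v\eta$ is not decomposable for general $v\in W^*$.*

*Proof.* Say that a form is *centred at $e_I$* if it equals $e_I$ plus a combination of monomials $e_J$ with $|J\setminus I|\ge2$. By the standard chart of the Grassmannian, a decomposable form centred at $e_I$ equals $e_I$.

Choose a basis in which $e_{1\dots r}$ has coefficient one in $\eta$. After substitutions $e_i\mapsto e_i+\sum_{j>r}a_{ij}e_j$ for $i\le r$, we may assume that $\eta=e_{1\dots r}+\eta'$ is centred at $e_{1\dots r}$.

Suppose all contractions of $\eta$ are decomposable. For $i\le r$, the form $\iota_{e_i^*}\eta$ is centred up to sign, so $\iota_{e_i^*}\eta'=0$. Thus $\eta'$ involves only indices greater than $r$. For $j>r$, the form
$$\iota_{e_1^*+e_j^*}\eta=e_{2\dots r}+\iota_{e_j^*}\eta'$$
is centred because $r-1\ge2$. Hence $\iota_{e_j^*}\eta'=0$ as well, and $\eta'=0$, a contradiction. Decomposability is a closed condition, so the lemma follows. ∎

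## 3. Proof of Theorem B

Let $X=\{F=0\}\subset\mathbb P=\mathbb P^{n+1}$. The hypotheses $d\ge4$ and $d\ge2c-1$ give
$$2c-d\le1,\qquad 3c<2d.\tag{4}$$
Let $\omega$ be the Plücker vector of $E$. Put $r=\operatorname{rk}E$ and $s=\dim W-r=\operatorname{rk}P(E)$.

The zero set $Z$ of $\omega$ misses $X$, so it is finite. If $\omega(y)$ is decomposable for every $y\in\mathbb P$, then $\omega$ maps $\mathbb P\setminus Z$ to the Grassmannian, and $E$ is extendable. This always happens when $d>2c$, because the Plücker quadrics evaluated on $\omega$ are forms of degree $2c$ vanishing on $X$.

From now on assume that some $\omega(y)$ is not decomposable. Then $r,s\ge2$ and $d\in\{2c-1,2c\}$.

### 3.1. Reduction to rank two

**Proposition 4.** *Either $r=2$ or $s=2$.*

*Proof.* We prove this for every *datum* consisting of:

- an open set $X^\circ\subset X$ whose complement has codimension at least two;
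- a subbundle $\mathcal U\subset W\otimes\mathcal O_{X^\circ}$ of rank $r$ and corank $s$ satisfying (2);
- an element $\omega\in\Lambda^rW\otimes S_c$ that spans $\Lambda^r\mathcal U_x$ at each $x\in X^\circ$ and is not decomposable at some point of $\mathbb P$.

Suppose there is a datum with $r,s\ge3$.

**Step 1: reduction to $r=s=3$.** Passing to $\mathcal U^\perp\subset W^*\otimes\mathcal O$ and using $\Lambda^rW\cong\Lambda^sW^*$ exchanges $r$ and $s$. So it suffices to lower $r$ by one, keeping $s$ fixed, when $r\ge4$.

Take a general $v\in W^*$. As a section of the spanned bundle $\mathcal U^*$, it vanishes in codimension $r$ or nowhere. Let $X'\subset X^\circ$ be the complement of its zero set, and put
$$W'=\ker v,\qquad\mathcal U'_x=\mathcal U_x\cap W',\qquad\omega'=\iota_v\omega.$$
By Lemma 3, $\omega'$ is not everywhere decomposable. By continuity, $\bigcap\mathcal U'_x=0$.

Suppose $v'\in W^*$ vanishes on all $\mathcal U'_x$. Then $v'=fv$ on $\mathcal U|_{X'}$ for a regular function $f$ on $X'$. This function is constant, so $v'\in\mathbb Cv$ by (2). Hence $\sum\mathcal U'_x=W'$, and we have a new datum.

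**Step 2: three-forms in six variables.** Now $\dim W=6$. Following Hitchin [H], define $K_\eta\in\operatorname{End}W$ for $\eta\in\Lambda^3W$ by
$$\langle v,K_\eta w\rangle\,e_{123456}=w\wedge\iota_v\eta\wedge\eta.$$
Let endomorphisms act on $\Lambda^3W$ as derivations, and denote this action by a dot. By Reichel's classical theorem (cf. [Br, Appendix A]), $GL(W)$ has four nonzero orbits in $\Lambda^3W$. Direct computation on their representatives gives:

| $\eta$ | $K_\eta$ (other basis vectors map to 0) | $K_\eta\cdot\eta$ |
|---|---|---|
| $e_{123}$ | $0$ | $0$ |
| $e_{123}+e_{145}$ | $e_6\mapsto-2e_1$ | $0$ |
| $e_{423}+e_{153}+e_{126}$ | $e_{i+3}\mapsto2e_i$ for $i\le3$ | $6e_{123}$ |
| $e_{123}+e_{456}$ | $\operatorname{diag}(1,1,1,-1,-1,-1)$ | $3(e_{123}-e_{456})$ |

We read off the following.

$(*)$ If $\eta$ is not decomposable and $K_\eta\cdot\eta\in\mathbb C\eta$, then $K_\eta$ has rank one. Writing $K_\eta=w\otimes v$, we have $w\wedge\eta=0$ and $\iota_v\eta=0$.

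**Step 3: the contradiction.** The matrix $K_\omega$ vanishes on $X$. So $K_\omega=FJ$, where the entries of $J$ have degree $2c-d\le1$.

Let $x\in X^\circ$. Differentiating $K_\omega=FJ$ at $x$ in a direction transverse to $X$ gives, for some $\nu\in\Lambda^3W$,
$$\langle v,J(x)w\rangle\,e_{123456}=w\wedge\iota_v\nu\wedge\omega(x)+w\wedge\iota_v\omega(x)\wedge\nu.$$
Both terms vanish when $w\in\mathcal U_x$ and $v\in\mathcal U_x^\perp$. Thus $J(x)$ preserves $\mathcal U_x$. It follows that $J\cdot\omega=\ell\omega$ on $X^\circ$ for a section $\ell$ of $\mathcal O(2c-d)$. This section extends to $X$ and lifts to $S$.

The coefficients of $J\cdot\omega-\ell\omega$ vanish on $X$ and have degree $3c-d$, which is less than $d$ by (4). Hence $J\cdot\omega=\ell\omega$ on all of $\mathbb P$. So $(*)$ applies at a general point, and $J$ has generic rank one.

Since $S$ is factorial, $J=w\otimes v$ with homogeneous polynomial vectors $w,v$. By $(*)$, $w\wedge\omega=0$ and $\iota_v\omega=0$. The degrees of $w$ and $v$ add up to at most one, so one of them is a nonzero constant. Either possibility contradicts (2). ∎

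### 3.2. Rank two

For use in §5, we allow $Y$ to be either $\mathbb P^{n+1}$ or a smooth cubic in $\mathbb P^5$. Let $X=Y\cap\{F=0\}$ be smooth, and let $E$ have rank two and Plücker vector $\omega$.

Near a point of $X$ we can write $\omega=\omega_0+F\omega_1$ with $\omega_0$ decomposable. Therefore, for exterior powers,
$$F^{k-1}\text{ divides }\omega^k\text{ on }Y.\tag{5}$$
Write $\omega^2=F\lambda$ on $Y$. When $\dim W=5$, we identify $W^*$ with $\Lambda^4W$ by $v\mapsto\iota_ve_{12345}$. Then $\iota_{\eta^2}\eta=0$ for every $\eta\in\Lambda^2W$.

**Lemma 5.** *Suppose that $\lambda\neq0$, that $\deg\lambda\le1$, and that $\omega^3=0$ on $Y$. Then one of the following holds:*

1. *$\dim W=4$;*
2. *$\deg\lambda=1$, and $E$ is Pfaffian of type $\mathcal O_Y(1)\oplus\mathcal O_Y^3$;*
3. *$\dim W=5$, and $\lambda=\sum_{i=1}^\rho x_ie_i^*$ with $\rho\ge3$ independent linear forms $x_i$.*

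*In case 3, suppose also that $\iota_\lambda\omega=0$ as a polynomial identity. Then $\rho=5$, the $x_i$ define a projection $\pi:Y\to\mathbb P^4$, and $E$ is Pfaffian of type $\pi^*T_{\mathbb P^4}(-1)$.*

*Proof.* At a general $y\in Y$ the form $\omega(y)$ has rank four. So $\lambda(y)$ is decomposable, and $\omega(y)$ lies in $\Lambda^2$ of the corresponding four-dimensional subspace. If all values of $\lambda$ are proportional, this subspace is constant, and (2) gives case 1.

Otherwise $\lambda$ is linear. Since $Y$ lies on no quadric, the values of $\lambda$ on the ambient space form a linear space of decomposable vectors, of some dimension $\rho\ge2$. By the classical description of linear spaces in a Grassmannian, the corresponding subspaces either contain a fixed three-dimensional space or lie in a fixed five-dimensional space. The first alternative always holds if $\rho=2$. So if it fails, (2) gives case 3.

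Suppose it holds. Write $W=W_0\oplus W_1$ with $W_0=\langle e_1,e_2,e_3\rangle$, and $\lambda=e_{123}\wedge u$ with $u\in W_1\otimes S_1$. On $Y$ we then have
$$\omega=\omega_0+\sum e_i\wedge b_i,$$
where $\omega_0$ takes values in $\Lambda^2W_0$, the $b_i$ take values in $W_1$, and $b_i\wedge u=0$. Since $u$ vanishes in codimension at least two on $Y$, we get $b_i=a_iu$ with $a_i\in H^0(\mathcal O_Y(c-1))$. Thus $\omega=(\Lambda^2\psi)(\beta)$ for
$$\psi=(e_1,e_2,e_3,u):\mathcal O^3\oplus\mathcal O(-1)\to W\otimes\mathcal O.$$
The identity $\omega^2=F\lambda$ says that $\beta$ has Pfaffian $F$. Lemma 2 gives case 2.

For the last assertion, consider the Koszul complex $(\Lambda^\bullet W\otimes S,\iota_\lambda)$. Its homology is $\Lambda^\bullet\langle e_{\rho+1},\dots,e_5\rangle\otimes S/(x_1,\dots,x_\rho)$. Hence
$$\omega=\iota_\lambda\eta+\gamma\,e_{45},$$
with $\eta\in\Lambda^3W\otimes S_{c-1}$ and $\gamma\in S_c$, where $\gamma=0$ if $\rho\ge4$. Squaring gives $\omega^2=F'\lambda$, where
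$$F'e_{12345}=\eta\wedge(\iota_\lambda\eta+2\gamma e_{45}).$$
So $F=F'$ on $Y$, and $F'\in(x_1,\dots,x_\rho,\gamma)$.

A common zero of $x_1,\dots,x_\rho,\gamma$ on $Y$ would therefore be a zero of $\omega$ on $X$, which is impossible. If $\rho\le4$, there are at most four nonzero equations, and they have a common zero because $\dim Y\ge4$. Hence $\rho=5$ and the $x_i$ define a projection.

Put $\mathcal G=\operatorname{coker}(\lambda:\mathcal O_Y(-1)\to W^*\otimes\mathcal O_Y)=\pi^*T_{\mathbb P^4}(-1)$. Then $\omega$ is a section of $(\Lambda^2\mathcal G^*)(c)$ with Pfaffian $F$, and Lemma 2 applies. ∎

*End of the proof of Theorem B.* By Proposition 4, after replacing $E$ by $P(E)$ if necessary, we have $r=2$. By (4) and (5), $\omega^3=0$. So Lemma 5 applies with $Y=\mathbb P$.

In its case 3 the identity $\iota_\lambda\omega=0$ is automatic, and the existence of the projection forces $n=3$. Thus cases 2 and 3 of the lemma give case 2 of the theorem.

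If $\dim W=4$, then $r=s=2$, so no replacement was needed. For $d=2c$, Lemma 2 gives case 1. For $d=2c-1$, we have $c_3(P(E))=0$, so (1) gives $c^2d=2\,c_2(E)\cdot h^{n-2}$. Since $d$ is odd, $c$ is even. ∎

## 4. Proof of Theorem A

### 4.1. The listed bundles are maximal

This is clear for item 1. The Euler sequence shows that $\pi^*\Omega_{\mathbb P^k}(2)$ is maximal. Its sections are the linear syzygies among the forms defining $\pi$, and these are the Koszul syzygies because $d>2$. Hence
$$P(\pi^*\Omega_{\mathbb P^k}(2))=\pi^*(\Omega^2_{\mathbb P^k}(2))^*.$$
This is $\pi^*\Omega_{\mathbb P^3}(2)$ for $k=3$ and $\pi^*\Omega^2_{\mathbb P^4}(3)$ for $k=4$.

For the Pfaffian bundles use $0\to\mathcal G^*(-m)\to\mathcal G\to E\to0$ and $E^*=E(-c)$. In each case $\mathcal G$ is spanned, and
$$H^i(\mathcal G(-c))=H^{i+1}(\mathcal G^*(-d))=0\qquad(i=0,1).$$
So $E$ is maximal, and so is $P(E)$.

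For the converse, Theorem B applies, and its case 3 cannot occur since $c\le3$ and $d\ge4$. It remains to show that an extendable maximal bundle $E$ with $c\le3$ is a sum of bundles from items 1–3.

### 4.2. Lifting resolutions

Write $E=G|_X$, where $G$ is a quotient bundle of $H^0(E)\otimes\mathcal O$ on $U=\mathbb P\setminus Z$. Choose a hyperplane $H\cong\mathbb P^n$ missing $Z$. We adapt to $U$ the lifting method of [ACM, §1], which uses Horrocks' technique of killing cohomology.

Since $Z$ has codimension at least four, $H^i_*(U,\mathcal O)=H^i_*(\mathbb P,\mathcal O)$ for $i\le2$.

**Lemma 6.** *Let $\mathcal F$ be a vector bundle on $U$.*

1. *Let $i\in\{1,2\}$. If the restriction map $H^i_*(U,\mathcal F)\to H^i_*(\mathcal F_H)$ is zero, then $H^i_*(U,\mathcal F)=0$.*
2. *If $H^1_*(U,\mathcal F)=0$, then the minimal free resolution of $H^0_*(\mathcal F_H)$ lifts to a resolution of $\mathcal F$ on $U$ by sums of line bundles with the same twists.*

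*Proof.* Extend $\mathcal F^*$ to a coherent sheaf on $\mathbb P$ and write it as a quotient of a sum of line bundles. Dualizing gives $0\to\mathcal F\to L\to\mathcal F_1\to0$ on $U$, with $L$ split and $\mathcal F_1$ a vector bundle. Hence $\Gamma=H^0_*(U,\mathcal F)$ is finitely generated. Induction on $i$, for all bundles at once, also gives $H^i(U,\mathcal F(t))=0$ for $i\le2$ and $t\ll0$.

In part 1, the map $H^i(\mathcal F(t-1))\to H^i(\mathcal F(t))$ is onto for all $t$, so all these groups vanish.

In part 2, an equation $z$ of $H$ is a nonzerodivisor on $\Gamma$, and $\Gamma/z\Gamma=H^0_*(\mathcal F_H)$. So the minimal resolution of $\Gamma$ reduces modulo $z$ to that of $H^0_*(\mathcal F_H)$. Sheafify it on $U$. ∎

By Lemma 1,
$$G_H\cong\mathcal O^b\oplus(\widetilde G/\mathcal O^a)$$
with $\widetilde G$ maximal on $H$.

The dual of the kernel of $H^0(E)\otimes\mathcal O_U\to G$ extends $P(E)$, and items 1–3 are closed under $P$. So by (1) we may assume $c_2(G_H)\le4$ when $c=3$. This excludes $\widetilde G=\Omega_{\mathbb P^3}(2)\oplus T_{\mathbb P^3}(-1)$ and $\widetilde G=\Omega^2_{\mathbb P^4}(3)$, which have $c_2=5$. Theorem 0 leaves two cases.

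### 4.3. First case: $\widetilde G$ is a sum of bundles $\mathcal O(i)$ and $P(\mathcal O(j))$

Here $H^1_*(G_H)=0$. The module $H^0_*(G_H)$ has a free resolution of length one, with generators in degrees $\le0$ and relations in degrees $\ge0$. Lift its minimal resolution by Lemma 6, restrict to $X$, and dualize. We obtain
$$0\to E^*\to L^*\oplus\mathcal O_X^{b'}\xrightarrow{(\alpha,\delta)}L'\oplus\mathcal O_X^{a'}\to0,$$
where $L$ and $L'$ are sums of positive line bundles.

Since $E$ is maximal, $H^0(\delta)$ is bijective. So $\delta$ is the evaluation map of its target. By projective normality it is surjective on sections in every nonnegative twist. Hence $\alpha$ factors through $\delta$, and $E^*\cong L^*\oplus\ker\delta$. That is, $E\cong L\oplus P(L')$.

### 4.4. Second case: $\widetilde G=\Omega_H(2)\oplus\mathcal O_H(1)^\varepsilon$

Here $(n,\varepsilon)$ is $(3,0)$, $(3,1)$ or $(4,0)$. The module $H^1_*(G_H)$ is one-dimensional and concentrated in degree $-2$.

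**Claim.** *The restriction $H^1(U,G(-2))\to H^1(G_H(-2))$ is onto.*

If $n=4$, then $H^2_*(G_H)=0$. Lemma 6 gives $H^2_*(U,G)=0$, and the claim follows.

Let $n=3$, and suppose the claim fails. Then $H^1_*(U,G)=0$ by Lemma 6. Every section of $\mathcal O_H(1)$ has a zero, so the $a$ sections defining $\mathcal O^a\subset\widetilde G$ have independent components in $H^0(\Omega_H(2))$. They are therefore part of a minimal system of generators of $H^0_*(\widetilde G)$. Consequently the Koszul resolution of $\Omega_H(2)$ yields the minimal resolution
$$0\to\mathcal O_H(-2)\to\mathcal O_H(-1)^4\to\mathcal O_H(1)^\varepsilon\oplus\mathcal O_H^{6-a+b}\to G_H\to0,$$
whose first map is given by the coordinates of $H$.

Lift this to an exact sequence of vector bundles on $U$. The four linear forms in the first map have no common zero on $U$. They define a morphism $p:U\to\mathbb P^3$ that is an isomorphism on $H$, and their cokernel is $p^*T_{\mathbb P^3}(-2)$. Hence
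$$H^1(U,G(-2))\cong H^2(U,p^*T_{\mathbb P^3}(-4)).$$
Since $p$ has a section, the right side contains $H^2(T_{\mathbb P^3}(-4))=\mathbb C$. This contradiction proves the claim.

A lift of a nonzero class defines an extension $0\to G\to G'\to\mathcal O_U(2)\to0$. By the Euler sequence,
$$G'_H\cong\mathcal O^b\oplus(\mathcal O(1)^N/\mathcal O^a),\qquad N=n+1+\varepsilon\le5.$$
Thus $H^1_*(G'_H)=0$, and Lemma 6 gives
$$0\to\mathcal O_U^a\to\mathcal O_U(1)^N\oplus\mathcal O_U^b\to G'\to0.$$
The induced surjection $\mathcal O(1)^N\oplus\mathcal O^b\to\mathcal O(2)$ is given by linear forms $\ell_i$ and quadrics $q_j$, and the $\ell_i|_H$ span $H^0(\mathcal O_H(1))$. Its kernel $E'$ on $X$ is an extension of $E$ by $\mathcal O^a$. Since $H^1(E^*)=0$, we have $E'\cong E\oplus\mathcal O^a$. In particular $E'$ is spanned.

We show that every $q_j$ lies in the ideal $(\ell_1,\dots,\ell_N)$. If not, this is the ideal of a point $y$, and some $q_j(y)\ne0$. A section $(u_i,\tau_j)$ of $E'$ satisfies $\sum u_i\ell_i+\sum\tau_jq_j=0$ on $X$, hence in $S$. Evaluating at $y$ gives $\sum\tau_jq_j(y)=0$. So the nonzero map
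$$\mathcal O_X(1)^N\oplus\mathcal O_X^b\to\mathcal O_X,\qquad(u,\tau)\mapsto\sum\tau_jq_j(y)$$
kills all sections of $E'$, and therefore kills $E'$. It induces a nonzero map $\mathcal O_X(2)\to\mathcal O_X$, which is absurd.

After an automorphism of the source we may thus assume that all $q_j$ vanish. A basis of the span of the $\ell_i$ defines a projection $\pi:X\to\mathbb P^k$ with $3\le k\le N-1\le4$, and
$$E\oplus\mathcal O^a\cong\pi^*\Omega_{\mathbb P^k}(2)\oplus\mathcal O(1)^{N-k-1}\oplus\mathcal O^b.$$
By the Krull–Schmidt theorem, $E\cong\pi^*\Omega_{\mathbb P^k}(2)\oplus\mathcal O(1)^{N-k-1}$. This proves Theorem A. ∎

### 4.5. Proof of the Corollary, and existence

Formula (3) gives $c_2(A)=18$ and $c_2(B)=20$. The defining sequences give $h^0(A)=8$ and $h^0(B)=5$. The rest of the table follows from (1) and the Whitney formula.

If $E$ is spanned of rank two, then $c_3(\widetilde E)=0$. By the table, $\widetilde E$ then has rank at most two, which gives the assertion about rank two.

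Both $A$ and $B$ exist on some smooth quintics. In both cases $(\Lambda^2\mathcal G)(2)$ is spanned of rank six on $\mathbb P^4$. A general section is therefore nowhere zero and transverse to the locus of decomposable vectors, so its Pfaffian is smooth.

Finally, $A$ exists on a general quintic. Consider the map $(q_i,f_i)\mapsto\sum q_if_i$ at the point $(x_0^2,x_1^2,x_2^2;x_3^3,x_4^3,\ell^3)$, where $\ell=\sum x_i$. Its differential has cokernel $R_5/\ell^3R_2$, where
$$R=S/(x_0^2,x_1^2,x_2^2,x_3^3,x_4^3).$$
Following an idea of Stanley [St], view $R$ as the cohomology ring of the sevenfold $(\mathbb P^1)^3\times(\mathbb P^2)^2$. Hard Lefschetz shows that $\ell^3:R_2\to R_5$ is bijective, so the map is dominant. The bundles $A$ and $P(A)$ realize $c_2=18$ and $27$, and the first seven rows of the table realize the other values. ∎

## 5. Proof of Theorem C

Since $E$ is nonsplit, $c=c_1(E)\in\{1,2\}$, $H^0(E^*)=0$, and $C$ is a nonempty smooth curve. From (1) and $c_3(P(E))\ge0$ we get
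$$\deg C=c_2(E)\le\tfrac12c^2\deg X,\tag{6}$$
with equality if $h^0(E)=4$.

For $X_{2,4}$, let $Y_0$ be the quadric containing $X$. Its singular locus misses $X$, so it has rank at least five. For $X_{3,3}$, put $Y_0=\mathbb P^5$. Let $\omega$ be the Plücker vector of $E$.

**Case 1: $\omega^2=0$ on $Y_0$.** Remove from $Y_0$ its singular locus and the zeros of $\omega$. The removed set misses $X$, so it has codimension at least four. On the remaining open set, $\omega$ extends $E$ to a bundle spanned by $H^0(E)$. A general section vanishes there on a smooth scheme of codimension two. Let $\Sigma$ be its closure, so that $C=\Sigma\cap X$.

A general three-dimensional linear section of $Y_0$ avoids the removed set. It cuts each component $\Sigma_j$ in a smooth irreducible curve with canonical bundle $\mathcal O(c-i)$, where $i=3$ for the quadric and $i=4$ for $\mathbb P^5$. Hence
$$(i-c)\deg\Sigma_j=2.$$

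If $c=1$, then $Y_0$ is the quadric and each $\Sigma_j$ is a plane. By (6) there is only one, which gives (c).

If $c=2$, each $\Sigma_j$ is the intersection of $Y_0$ with a $\mathbb P^3$. By (6), $C$ consists of one or two disjoint linear sections of $X$. Serre's extensions are classified by $\operatorname{Ext}^1(\mathcal I_C(2),\mathcal O_X)\cong H^0(\mathcal O_C)$, and the locally free ones correspond to nowhere vanishing functions. One linear section would give $E\cong\mathcal O(1)^2$, so there are two.

Their spans meet in a line disjoint from $X$. Projection from this line is a finite flat map $\pi:X\to\mathbb P^3$, and $C$ is the preimage of a pair $D$ of skew lines. Since $H^0(\mathcal O_D)\to H^0(\mathcal O_C)$ is bijective, $E$ is the pullback of a locally free extension of $\mathcal I_D(2)$ by $\mathcal O_{\mathbb P^3}$. Such an extension is a bundle $\mathcal N(1)$, which gives (a).

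**Case 2: $X=X_{2,4}$ and $\omega^2\ne0$ on $Y_0$.** Let $F$ be the quartic equation. Then $c=2$ and $\omega^2=F\lambda$ on $Y_0$, with $\lambda$ a nonzero constant. The argument for (5) applies on $Y_0$ and gives $\omega^3=0$. As in Lemma 5, $\dim W=4$.

For $v\neq0$, the identity $F\iota_v\lambda=2\,\iota_v\omega\wedge\omega$ shows that, on $Y_0$, the form $F$ lies in the ideal of the three coefficients of $\iota_v\omega\in(\ker v)\otimes S_2$. These three quadrics and the equation of $Y_0$ therefore cut out $C$. This gives (b).

**Case 3: $X=X_{3,3}$ and $\omega^2\ne0$.** Then $c=2$ and
$$\omega^2=F_1\lambda_1+F_2\lambda_2,$$
where $F_1,F_2$ define $X$ and the $\lambda_i$ are linear. Choose $F_2$ general in the pencil. Then $Y=\{F_2=0\}$ is smooth and $\lambda_1\ne0$. By (5), on $Y$ we have $\omega^4=0$ and $\omega^3=F_1^2\mu$ with $\mu$ constant.

*Suppose $\mu\ne0$.* A general value of $\omega$ on $Y$ has rank six and is supported on the fixed subspace defined by $\mu$. So $\dim W=6$ by (2). Regard $\omega$ and $\lambda_1$ as skew $6\times6$ matrices. Up to nonzero constants, on $Y$ the Pfaffian of $\omega$ is $F_1^2$ and its Pfaffian adjoint is $F_1\lambda_1$. Hence, again up to constants,
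$$\omega\lambda_1=F_1\cdot\mathrm{id},\qquad\operatorname{Pf}\lambda_1=F_1.$$
Since $X$ is smooth, $\lambda_1$ has rank four along $X$. Its cokernel on $X$ is a rank two bundle that surjects onto $\operatorname{im}(\omega|_X)\cong E$, so it equals $E$. The resulting sequence
$$0\to E^*(-1)\to\mathcal O_X(-1)^6\to\mathcal O_X^6\to E\to0$$
and $c_3(E)=0$ give $c_2(E)=15$. This is (e).

*Suppose $\mu=0$.* Apply Lemma 5 on $Y$. Its case 1 gives (f), by (6). Its case 2 gives (d), by (3).

In its case 3, the identity $\iota_{\omega^2}\omega=0$ reads $F_1\iota_{\lambda_1}\omega+F_2\iota_{\lambda_2}\omega=0$. The contractions have cubic coefficients, so for a constant $w\in W$,
$$\iota_{\lambda_1}\omega=F_2w,\qquad\iota_{\lambda_2}\omega=-F_1w.$$
If $w=0$, the last assertion of Lemma 5 gives an exact sequence on $Y$
$$0\to\pi^*\Omega_{\mathbb P^4}\to\pi^*T_{\mathbb P^4}(-1)\to E\to0.$$
The Euler sequence then gives $h^0(E)=5+h^1(\pi^*\Omega_{\mathbb P^4})=6$, contradicting $\dim W=5$.

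So $w\neq0$. Contract the two identities with a general $v\in W^*$. This shows that $F_1$ and $F_2$ lie in the ideal of the four coefficients of $\iota_v\omega\in(\ker v)\otimes S_2$. These four quadrics cut out $C$ in $\mathbb P^5$, which gives (b). ∎
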